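\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\lnash}{\lambda_{\mathtt{NASH}}}
\newcommand{\lrob}{\lambda_{\mathtt{ROB}}}

\title{Robust Equilibria in Shared Resource Allocation\\ via Sending One Agent to the Back of the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of allocating one item per round, without money, among agents with fair shares $\alpha_1,\dots,\alpha_n$. Lin, Banerjee, Fikioris and Tardos (SODA 2026) gave a mechanism in which bidding on one's best rounds is an approximate Bayes-Nash equilibrium worth a $1-\prod_j(1-\alpha_j)$ fraction of ideal utility. The same strategy secures agent $i$ a $\frac12+\frac12\alpha_i^2$ fraction against arbitrary opponents. Their proof obtains the allocation rule from a strengthening of Border's theorem and a Schur-convexity argument.

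We give a short, self-contained proof that uses neither. Draw one agent in proportion to her share, put her at the back of an otherwise uniformly random line, and serve the first bidder. This implements the fair contention resolution rule of Feige and Vondr\'ak, and both utility factors follow from swapping two agents in the line. The proof also raises the robust factor to $\frac12+\frac12\sum_j\alpha_j^2$, which meets the known upper bound for this mechanism at every vector of shares.
\end{abstract}

\section{Introduction}

Suppose several research groups own a telescope together, and each night it goes to one of them. Each group is entitled to some fraction of the nights, and only the group itself knows which nights matter to it. No money changes hands. A group would like advice on when to ask for the telescope, and the advice should remain good if the other groups ignore it.

Lin, Banerjee, Fikioris and Tardos \cite{LBFT} formalize this as a \emph{robust equilibrium}: a strategy profile from which no agent gains much by deviating, and in which each strategy also protects its user against collusion by everyone else. Their Budgeted Robust Border (BRB) mechanism has such an equilibrium. It limits how often each agent may bid, and it settles competing bids by a lottery. The difficult part of their proof is showing that a suitable lottery exists when the shares are unequal.

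Can that lottery simply be written down? We show that it can, in a form that makes its analysis almost free of calculation.

\subsection{Overview of the Mechanism and Main Result}

We keep the mechanism and strategies of \cite{LBFT}. Agent $i$ has fair share $\alpha_i$ and may bid in slightly more than $\alpha_iT$ of the $T$ rounds. She is advised to bid when her value lies in her top $\alpha_i$-quantile, and her \emph{ideal utility} is what she would earn per round if all those bids succeeded. The lottery is as follows.

\begin{tcolorbox}[colback=white]
Draw an agent $L$ with $\Pr(L=j)=\alpha_j$ and place her last in a line. Arrange the other agents in front of her in uniformly random order. The first bidder in the line wins.
\end{tcolorbox}

Theorem~\ref{thm:main} says that the advice is then an approximate equilibrium. Up to vanishing error, every agent obtains the fractions
\begin{equation}\label{eq:factors}
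\lnash=1-\prod_{j=1}^n(1-\alpha_j)
\qquad\text{and}\qquad
\lrob=\frac12+\frac12\sum_{j=1}^n\alpha_j^2
\end{equation}
of her ideal utility, at equilibrium and against arbitrary opponents respectively. Since $\lrob\ge\frac12+\frac12\alpha_i^2$, this contains the main theorem of \cite{LBFT}, with the same budgets, error rates and failure probabilities.

\subsection{Overview of the Techniques}

The proof in \cite{LBFT} represents lotteries as flows in a network with a node for each set of bidders, and caps the edges leaving two-element sets. It classifies the minimum cuts to get one inequality for each set of agents. It then verifies these inequalities by Schur-concavity in one group of variables, Schur-convexity in another, and a final derivative computation.

We replace all of these steps by one symmetry (Lemma~\ref{lem:swap}): \emph{what $i$ sees ahead of her when $j$ is last is distributed like what $j$ sees ahead of her when $i$ is last.} The last agent is drawn by share, so the prospects of any single agent equal a share-weighted average of the prospects of all agents. The two averages we need are the same in every line. One is a telescoping sum, which gives $\lnash$. The other counts each pair of agents once, which gives $\lrob$. Passing from one round to $T$ rounds takes only the Chernoff and Azuma--Hoeffding inequalities, and these are the only outside results in the proof.

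\subsection{Related Work}

The model goes back to Guo, Conitzer and Reeves \cite{GCR}. Budgets that link decisions across rounds appear in \cite{JS,GBIa}, and robust guarantees in terms of ideal utility were introduced in \cite{GBIb}. The closest work is \cite{LBFT}, which builds on Border's theorem \cite{Border} and its flow proof \cite{CKM}. Besides the mechanism and the statement, we take two ideas from \cite{LBFT}: bounding a deviation by averaging it over time, and charging an agent's lost rounds to her opponents' tokens. We prove both steps here.

Later work studies other mechanisms. Competitive subsidies \cite{LFBT} give an equilibrium with robust factor $5/(3e)$, but with equilibrium factor $1-1/e$ in place of the larger $\lnash$. Cs\'oka \cite{Csoka} proves guarantees against collusion in a first-price auction with artificial currency, using a different benchmark. Neither result concerns the BRB mechanism.

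The winning probabilities of our lottery are not new. They are those of the \emph{fair contention resolution} rule of Feige and Vondr\'ak \cite{FV}, given by formula \eqref{eq:FV} below, and Theorem~\ref{thm:interim} is their result. Kashaev and Santiago \cite{KS} extend that rule to several items and analyze it through sums over sets of bidders. Dughmi, Livanos and Nuti \cite{DLN} implement a variant from samples. They also use the telescoping identity of Section~\ref{ssec:interim}, for an online scheme with a random starting point. Our contribution is the observation that this rule yields the robust equilibrium of \cite{LBFT}, its analysis by a swap in a random line, and the tight robust factor.

\section{Preliminaries}

There are $n$ agents and $T$ rounds, with one indivisible item in each round. Agent $i$ privately learns her value $V_i[t]\sim\mathcal F_i$ at the start of round $t$. Values are independent across agents and rounds. They are nonnegative and bounded, and we rescale them to lie in $[0,1]$. Her utility $U_i[t]$ is $V_i[t]$ if she gets the item and $0$ otherwise.

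Agents move simultaneously. A strategy may use everything that happened in earlier rounds, together with the agent's own current value and random coins. Agents colluding against $i$ may pool their values and coins. They do not see the current or future values and coins of agent $i$, or the current or future coins of the mechanism.

\subsection{Ideal Utility and Benchmarks}

The fair shares sum to $1$. We take them to be positive, since an agent with share zero has no budget and is promised nothing.

\begin{definition}[Ideal utility]\label{def:ideal}
The \emph{ideal utility} $v_i^\star$ is the maximum of $\E[V\rho(V)]$ over measurable $\rho:[0,1]\to[0,1]$ with $\E[\rho(V)]\le\alpha_i$, where $V\sim\mathcal F_i$.
\end{definition}

The maximum is attained by selecting the top $\alpha_i$-quantile of $\mathcal F_i$, randomizing at the threshold if necessary. Note that $v_i^\star\le\alpha_i$.

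A strategy profile is an \emph{$\varepsilon$-approximate Bayes-Nash equilibrium} if no agent $i$ can raise $\frac1T\sum_t\E[U_i[t]]$ by more than $\varepsilon$ by changing only her own strategy. As in \cite{LBFT}, the notation $O(\cdot)$ tracks the dependence on $T$ alone.

\section{Mechanism and Proposed Strategy}

The mechanism is parameterized by \emph{allocation probabilities}, that is, a probability distribution $(p_i^S)_{i\in S}$ for each nonempty $S\subseteq[n]$.

\begin{tcolorbox}[colback=white]
\textbf{The BRB mechanism \cite{LBFT}.} Agent $i$ starts with $B_i=\alpha_i(1+\delta_i)T$ tokens, where $\delta_i=\sqrt{6\ln T/(\alpha_iT)}$. In each round $t$:
\begin{enumerate}[nosep]
\item Each agent $i$ with a positive balance chooses a bid $b_i^t\in\{0,1\}$. All others have $b_i^t=0$.
\item If $S=\{i:b_i^t=1\}$ is nonempty, the item goes to $i\in S$ with probability $p_i^S$.
\item Every member of $S$ pays one token.
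\end{enumerate}
\end{tcolorbox}

A \emph{line} is an ordering of all $n$ agents. In the \emph{random line}, the last agent $L$ satisfies $\Pr(L=j)=\alpha_j$, and given $L$ all $(n-1)!$ orders of the others are equally likely. We write $A_i$ for the set of agents ahead of $i$, and set
\[
p_i^S=\Pr(A_i\cap S=\emptyset)\qquad(i\in S).
\]
Thus step 2 amounts to drawing a fresh random line after the bids are in and serving the first bidder. We write $A_i^t$ for the set $A_i$ in round $t$. Conditioning on $L$ shows that for $|S|\ge2$,
\begin{equation}\label{eq:FV}
p_i^S=\frac1{|S|-1}\sum_{j\in S\setminus\{i\}}\alpha_j+\frac1{|S|}\sum_{j\notin S}\alpha_j .
\end{equation}
This is the formula of \cite{FV}. The proof will not need it.

\begin{definition}[$\alpha_i$-aggressive strategy]
Fix a maximizer $\rho_i$ in Definition~\ref{def:ideal}. In round $t$, agent $i$ uses a fresh coin to draw $x_i^t\sim\mathrm{Bernoulli}(\rho_i(V_i[t]))$. She bids $x_i^t$ if her balance is positive.
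\end{definition}

The pairs $(V_i[t],x_i^t)$ are independent across agents and rounds, with $\E[x_i^t]\le\alpha_i$ and $\E[V_i[t]x_i^t]=v_i^\star$.

\begin{definition}[Interim allocation probability]
The \emph{interim allocation probability} $p_i$ is the chance that a bid of agent $i$ wins when each $k\ne i$ bids independently with probability $\alpha_k$.
\end{definition}

A bid wins exactly when nobody ahead bids, so
\begin{equation}\label{eq:interim}
p_i=\E\Big[\prod_{k\in A_i}(1-\alpha_k)\Big].
\end{equation}

We can now state the results, with $\lnash$ and $\lrob$ as in \eqref{eq:factors}. They imply Theorems 3.5 and 3.6 of \cite{LBFT}, respectively.

\begin{theorem}\label{thm:interim}
The random line gives $p_i=\lnash$ for every agent $i$.
\end{theorem}

\begin{theorem}\label{thm:main}
Run the BRB mechanism with the allocation probabilities of the random line.
\begin{enumerate}
\item The profile in which every agent $i$ is $\alpha_i$-aggressive is an $O(\sqrt{\log T/T})$-approximate Bayes-Nash equilibrium. Under it, with probability $1-O(1/T^2)$, each agent $i$ has
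\[
\frac1T\sum_{t=1}^TU_i[t]\ge\lnash\,v_i^\star-O\Big(\sqrt{\tfrac{\log T}{T}}\Big).
\]
\item If agent $i$ is $\alpha_i$-aggressive, then however the others behave, with probability $1-O(1/T^2)$,
\[
\frac1T\sum_{t=1}^TU_i[t]\ge\lrob\,v_i^\star-O\Big(\sqrt{\tfrac{\log T}{T}}\Big).
\]
\end{enumerate}
\end{theorem}

The statement is asymptotic, so we may assume that $T$ is large enough that every $\delta_j\le1$. Put $\Delta=\sqrt{6T\ln T}+1$, so that $\Delta/T=O(\sqrt{\log T/T})$. Both parts use the following three facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f:cap} Under any strategy, agent $j$ bids at most $\lceil B_j\rceil\le\alpha_jT+\Delta$ times.

\item\label{f:budget} If $j$ is $\alpha_j$-aggressive, then $b_j^t=x_j^t$ for all $t$, except with probability at most $T^{-2}$. Indeed, this holds whenever $\sum_tx_j^t\le B_j$, and the Chernoff bound gives $\Pr(\sum_tx_j^t>B_j)\le e^{-\delta_j^2\alpha_jT/3}=T^{-2}$.

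\item\label{f:azuma} Let $(\mathcal H_t)$ be a filtration, and let $Z_t\in[0,1]$ be $\mathcal H_{t+1}$-measurable. By the Azuma--Hoeffding inequality, $\sum_tZ_t\ge\sum_t\E[Z_t\mid\mathcal H_t]-\Delta$, except with probability at most $e^{-\Delta^2/(2T)}\le T^{-2}$.
\end{enumerate}

\section{Equilibrium and Good Allocation Probabilities}

Against aggressive opponents, every bid of agent $i$ has essentially the same chance of winning, so she should spend her tokens on her highest values. We first make this precise, and then prove Theorem~\ref{thm:interim}, which supplies the chance.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Fix $i$, and let every $k\ne i$ be $\alpha_k$-aggressive. Define
\[
Y_t=\prod_{k\in A_i^t}(1-x_k^t),\qquad q=\E[Y_t].
\]
Since $\E[x_k^t]\le\alpha_k$, equation \eqref{eq:interim} and Theorem~\ref{thm:interim} give $q\ge\lnash$. The variable $Y_t$ depends only on the line and the other agents' values and coins in round $t$. It is therefore independent of $(V_i[t],b_i^t)$, whichever strategy $i$ uses. By \ref{f:budget}, except with probability at most $(n-1)/T^2$,
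\begin{equation}\label{eq:utility}
U_i[t]=V_i[t]\,b_i^t\,Y_t\qquad\text{for all }t.
\end{equation}

Suppose first that $i$ is $\alpha_i$-aggressive. The variables $V_i[t]x_i^tY_t$ are i.i.d.\ with mean $qv_i^\star$. By \eqref{eq:utility}, \ref{f:budget} for agent $i$, and \ref{f:azuma},
\[
\sum_tU_i[t]\ge qv_i^\star T-\Delta
\]
except with probability at most $(n+1)/T^2$. This is the claimed utility bound. It also shows that her expected total utility is at least $qv_i^\star T-\Delta-(n+1)/T$.

Now let $i$ use any strategy, and average it over time by setting
\[
\rho(v)=\frac{\alpha_i}{\alpha_iT+\Delta}\sum_t\Pr\big(b_i^t=1\mid V_i[t]=v\big).
\]
Then $0\le\rho\le1$, and $\E[\rho(V)]\le\alpha_i$ for $V\sim\mathcal F_i$ by \ref{f:cap}. So $\rho$ is feasible in Definition~\ref{def:ideal}. Using $v_i^\star\le\alpha_i$, we get
\[
\sum_t\E\big[V_i[t]b_i^t\big]=\Big(T+\frac{\Delta}{\alpha_i}\Big)\E[V\rho(V)]\le v_i^\star T+\Delta .
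\]
By \eqref{eq:utility} and the independence of $Y_t$, her expected total utility is at most $qv_i^\star T+\Delta+(n-1)/T$. A deviation thus gains at most $2\Delta/T+2n/T^2$ per round.
\end{proof}

\subsection{Inducing Optimal Interim Allocation Probabilities by a Swap}\label{ssec:interim}

The next lemma is the only property of the random line that the proof uses.

\begin{lemma}\label{lem:swap}
For every agent $i$ and every real function $f$ on subsets of $[n]$,
\[
\E[f(A_i)]=\E\Big[\sum_{j=1}^n\alpha_jf(A_j)\;\Big|\;L=i\Big].
\]
\end{lemma}

\begin{proof}
For $j\ne i$, swapping $i$ and $j$ is a bijection from the lines ending in $j$ to the lines ending in $i$:
\[
(\underbrace{\;\cdots\cdots\;}_{A_i},\,i,\,\cdots,\,j)
\quad\longleftrightarrow\quad
(\underbrace{\;\cdots\cdots\;}_{A_j},\,j,\,\cdots,\,i).
\]
The agents ahead of $i$ before the swap are those ahead of $j$ after it. The line is uniform given $L$, so
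\[
\E[f(A_i)\mid L=j]=\E[f(A_j)\mid L=i].
\]
This also holds trivially for $j=i$. Multiply by $\Pr(L=j)=\alpha_j$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interim}]
Take $f(A)=\prod_{k\in A}(1-\alpha_k)$. Then $\alpha_jf(A_j)=f(A_j)-f(A_j\cup\{j\})$. In any line, these terms telescope from front to back:
\[
\sum_j\alpha_jf(A_j)=f(\emptyset)-f([n])=\lnash.
\]
By \eqref{eq:interim} and Lemma~\ref{lem:swap}, $p_i=\E[f(A_i)]=\lnash$.
\end{proof}

\section{Robustness}

Colluding agents need not bid independently, so we replace the product in \eqref{eq:interim} by a union bound. Section~\ref{ssec:robust} completes the proof in this way, and Section~\ref{ssec:tight} compares the outcome with the bounds in \cite{LBFT}.

\subsection{Achieving the Robustness Factor}\label{ssec:robust}

A token spent by agent $k$ can block agent $i$ only if $k$ stands ahead of $i$, and $k$ has about $\alpha_kT$ tokens. What matters is therefore the expected total share ahead of $i$.

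\begin{lemma}\label{lem:ahead}
For every agent $i$, we have $\sum_{k\ne i}\alpha_k\Pr(k\in A_i)=1-\lrob$.
\end{lemma}

\begin{proof}
The left-hand side is $\E[f(A_i)]$ for $f(A)=\sum_{k\in A}\alpha_k$. In any line, exactly one agent of each pair is ahead of the other, so
\[
\sum_j\alpha_jf(A_j)=\sum_{j<k}\alpha_j\alpha_k=\frac12\Big(1-\sum_j\alpha_j^2\Big)=1-\lrob .
\]
Now apply Lemma~\ref{lem:swap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Define $Z_t\in[0,1]$ by
\[
Z_t=V_i[t]\,x_i^t\prod_{k\in A_i^t}(1-b_k^t)\;\ge\;V_i[t]\,x_i^t\Big(1-\sum_{k\in A_i^t}b_k^t\Big).
\]
Let $\mathcal H_t$ record everything before round $t$, together with the round-$t$ bids of the agents other than $i$. The pair $(V_i[t],x_i^t)$, the round-$t$ line, and $\mathcal H_t$ are mutually independent. Hence
\[
\E[Z_t\mid\mathcal H_t]\ge v_i^\star\Big(1-\sum_{k\ne i}b_k^t\Pr(k\in A_i)\Big).
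\]
Summing over $t$ and using \ref{f:cap} and Lemma~\ref{lem:ahead},
\[
\sum_t\E[Z_t\mid\mathcal H_t]
\ge v_i^\star\Big(T-\sum_{k\ne i}(\alpha_kT+\Delta)\Pr(k\in A_i)\Big)
\ge\lrob\,v_i^\star T-(n-1)\Delta .
\]
Finally, $U_i[t]=Z_t$ whenever $b_i^t=x_i^t$. By \ref{f:budget} and \ref{f:azuma}, we conclude that $\sum_tU_i[t]\ge\lrob v_i^\star T-n\Delta$ with probability at least $1-2/T^2$.
\end{proof}

\subsection{Matching the Hardness Result}\label{ssec:tight}

Theorem 5.6 of \cite{LBFT} applies to the BRB mechanism with any allocation probabilities. It says that if every agent can secure a $\lambda$ fraction of her (positive) ideal utility against arbitrary opponents, then
\[
\lambda\le\frac12+\frac12\sum_j\alpha_j^2+O\Big(\sqrt{\tfrac{\log T}{T}}\Big).
\]
Lemma 2.2 of \cite{LBFT} says that with $\mathrm{Bernoulli}(\alpha_i)$ values, no mechanism gives every agent more than a $\lnash$ fraction in expectation. Theorem~\ref{thm:main} meets both bounds. For every vector of shares, the random line therefore attains, as $T\to\infty$, both the best common equilibrium factor and the best common robust factor that the BRB mechanism can guarantee.

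The random line is also an explicit point of the restricted Border polytope whose nonemptiness is the content of Lemmas 5.2 and 5.3 of \cite{LBFT}. That polytope consists of the allocation probabilities with $p_i=\lnash$ and $p_j^{\{i,j\}}\le(1+\alpha_i)/2$ for all $i\ne j$, and \eqref{eq:FV} gives $p_j^{\{i,j\}}=(1+\alpha_i-\alpha_j)/2$. Sampling it exactly takes one weighted draw and one shuffle per round, so the multiplicative-weights approximation in Section 6 of \cite{LBFT} is no longer needed.

\begin{thebibliography}{99}

\bibitem{Border}
K.~C. Border.
Implementation of reduced form auctions: A geometric approach.
\emph{Econometrica}, 59(4), 1991.

\bibitem{CKM}
Y.-K. Che, J.~Kim, and K.~Mierendorff.
Generalized reduced-form auctions: A network-flow approach.
\emph{Econometrica}, 81(6), 2013.

\bibitem{Csoka}
E.~Cs\'oka.
A 1.283 price-of-anarchy bound for the repeated virtual first-price auction.
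arXiv:2609.05499, 2026.

\bibitem{DLN}
S.~Dughmi, V.~Livanos, and P.~Nuti.
Optimal contention resolution from samples.
arXiv:2611.08673, 2026.

\bibitem{FV}
U.~Feige and J.~Vondr\'ak.
The submodular welfare problem with demand queries.
\emph{Theory of Computing}, 6:247--290, 2010.

\bibitem{GBIa}
A.~Gorokh, S.~Banerjee, and K.~Iyer.
From monetary to nonmonetary mechanism design via artificial currencies.
\emph{Mathematics of Operations Research}, 46(3), 2021.

\bibitem{GBIb}
A.~Gorokh, S.~Banerjee, and K.~Iyer.
The remarkable robustness of the repeated Fisher market.
In \emph{Proceedings of EC}, 2021.

\bibitem{GCR}
M.~Guo, V.~Conitzer, and D.~M. Reeves.
Competitive repeated allocation without payments.
In \emph{Proceedings of WINE}, 2009.

\bibitem{JS}
M.~O. Jackson and H.~F. Sonnenschein.
Overcoming incentive constraints by linking decisions.
\emph{Econometrica}, 75(1), 2007.

\bibitem{KS}
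D.~Kashaev and R.~Santiago.
A simple optimal contention resolution scheme for uniform matroids.
arXiv:2105.11992, 2021.

\bibitem{LBFT}
D.~X. Lin, S.~Banerjee, G.~Fikioris, and \'E.~Tardos.
Robust equilibria in shared resource allocation via strengthening Border's theorem.
In \emph{Proceedings of SODA}, pages 6571--6612, 2026. arXiv:2505.11431.

\bibitem{LFBT}
D.~X. Lin, G.~Fikioris, S.~Banerjee, and \'E.~Tardos.
Robust resource allocation via competitive subsidies.
In \emph{Proceedings of ITCS}, 2026. arXiv:2511.09934.

\end{thebibliography}
\end{document}
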